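\documentclass[11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\eps}{\varepsilon}
\newcommand{\RE}{\mathrm{RE}}
\newcommand{\enc}{\mathrm{enc}}
\newcommand{\dec}{\mathrm{dec}}
\newcommand{\PTime}{\textsc{PTime}}
\newcommand{\coNP}{\textsc{coNP}}
\newcommand{\PSpace}{\textsc{PSpace}}
\newcommand{\lm}{{\vdash}}
\newcommand{\rmk}{{\dashv}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{Complexity of Equivalence for Chain Regular Expressions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chain regular expressions are concatenations of simple factors, such as letters, iterated words, and iterated disjunctions of letters. They include most of the expressions found in XML schemas. Martens, Neven and Schwentick showed that inclusion is intractable for many fragments of these expressions, but left the complexity of equivalence open beyond the most basic ones. We show that equivalence is \PSpace-complete for concatenations of letters and starred disjunctions of letters. This holds over four letters, even if the two expressions differ in a single factor $b^*$. If Kleene plus is used instead of star, equivalence is decidable in polynomial time, although inclusion remains \PSpace-complete. Without iterated disjunctions, equivalence is \coNP-complete, and it is already hard for products of explicitly listed finite languages. Finally, we give polynomial algorithms for three fragments with a \coNP-complete inclusion problem. One of them consists of the products of letters and factors $w^+$, for which we establish a unique normal form.
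\end{abstract}

\section{Introduction}

The equivalence problem asks whether two expressions define the same language. For regular expressions it is \PSpace-complete~\cite{MS72}, but the expressions used in schema languages for XML and in queries on graph databases tend to have a very simple shape~\cite{Martens22}. Typically, they are sequences of factors with no further nesting, as in $a\,(b+c)^*\,d?\,(a+d)^+$.

In this paper, we study equivalence for these \emph{chain regular expressions} (CHAREs). Martens, Neven and Schwentick~\cite{MNS04,MNS09} classified them by the types of factors they use. For instance, $\RE(a,(+a)^*)$ consists of the concatenations of letters and starred disjunctions of letters. They showed that inclusion is \coNP-hard or \PSpace-hard for several fragments with only two types of factors. For equivalence, they proved tractability for $\RE(a,a?)$ and $\RE(a,a^*)$, and left the more general cases open. To the best of our knowledge, the only bounds known for the other fragments in Table~\ref{tab} have been the upper bounds inherited from inclusion.

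Lower bounds for equivalence usually come from universality. In this way, Kr\"otzsch, Masopust and Thomazo~\cite{KMT17} obtain \PSpace-hardness for partially ordered NFAs over two letters, using a union of many chains. If disjunctions of \emph{words} may be starred, hardness for a single chain can be derived from a theorem of Mika and Szyku{\l}a~\cite{MS21}. They show that it is \PSpace-complete to decide, for a finite set $W$, whether every word is an infix of a word of $W^*$. This is the case exactly if $I?\,W^*\,I?$ is universal, where $I$ lists the nonempty infixes of the words of $W$.

Neither argument applies to $\RE(a,(+a)^*)$. Such an expression is universal only if it has a factor $\Sigma^*$ and no mandatory letter. We also cannot rewrite an inclusion $r\subseteq s$ as $r+s=s$, because chains are not closed under union. Moreover, if all letters are optional, that is, for $\RE(a?,(+a)^*)$, even inclusion is tractable~\cite{ACBJ04}.

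We show that equivalence for $\RE(a,(+a)^*)$ is nevertheless \PSpace-complete, already over four letters. Our two expressions differ in one factor $b^*$. A word that needs this factor contains a long periodic padding, which allows a block of tests to be matched further to the right. The factor is redundant if and only if some test always succeeds. The alphabet is fixed, so this also strengthens the lower bound for inclusion in~\cite{MNS09}, which uses unbounded alphabets.

\begin{table}[ht]
\centering
\begin{tabular}{llll}
Fragment & Inclusion~\cite{MNS09} & \multicolumn{2}{l}{Equivalence}\\ \hline
$\RE(a,a?)$, $\RE(a,a^*)$ & \coNP-comp. & in \PTime & \cite{MNS09}\\
$\RE(a,(+a^+))$ & \coNP-comp. & in \PTime & (Thm.~\ref{thmLetters})\\
$\RE(a^+,(+a))$ & \coNP-comp. & in \PTime & (Thm.~\ref{thmLetters})\\
$\RE(a,w^+)$ & \coNP-comp. & in \PTime & (Thm.~\ref{thmWords})\\
no iterated disjunctions & \coNP-comp. & \coNP-comp. & (Thm.~\ref{thmFinite})\\
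$\RE(a,(+a)^+)$ & \PSpace-comp. & in \PTime & (Thm.~\ref{thmLetters})\\
$\RE(a,(+a)^*)$ and all larger fragments & \PSpace-comp. & \PSpace-comp. & (Thm.~\ref{thmMain})
\end{tabular}
\caption{Complexity of inclusion and equivalence for chain regular expressions}
\label{tab}
\end{table}

We then determine the remaining entries of Table~\ref{tab}. Forbidding iterated disjunctions lowers the complexity to \coNP, but not further, even for finite languages. The four other fragments have no factor that matches the empty word, and we show that they are tractable. In particular, replacing star by plus in $\RE(a,(+a)^*)$ takes equivalence from \PSpace-complete to polynomial time, while the complexity of inclusion does not change.

\section{Preliminaries and Definitions}

The empty word is denoted by $\eps$. A word $u$ is an \emph{infix} of $w$ if $w=w_1uw_2$ for some words $w_1,w_2$. We identify an expression with its language, so $r=s$ means that $r$ and $s$ are equivalent. A finite set stands for the disjunction of its elements, and $e?$ stands for $e+\eps$. A power $e^n$ abbreviates $n$ copies of $e$, which are written out in the input.

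A \emph{base symbol} has one of the forms $w$, $w?$, $w^*$, $w^+$, where $w$ is a nonempty word. A \emph{factor} has one of the forms $e$, $e?$, $e^*$, $e^+$, where $e$ is a disjunction of one or more base symbols of the same form. A \emph{CHARE} is a concatenation of factors; these expressions are called extended CHAREs in~\cite{MNS09}. An \emph{iterated disjunction} is a factor $e^*$ or $e^+$ in which $e$ has at least two terms.

We name types of factors as in~\cite{MNS09}. The symbol $a$ stands for a letter, $w$ for a nonempty word, and a leading $+$ for a disjunction. Thus $(a_1+\dots+a_k)^*$ has type $(+a)^*$, the factor $(a_1^++\dots+a_k^+)$ has type $(+a^+)$, and $(w_1+\dots+w_k)?$ has type $(+w)?$. The case $k=1$ is always allowed. The CHAREs whose factors have types among $t_1,\dots,t_n$ form the fragment $\RE(t_1,\dots,t_n)$. Unless stated otherwise, the alphabet is part of the input.

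An \emph{ideal} is an expression $A_1^*\cdots A_n^*$, where the $A_i$ are sets of letters. An ideal contains $\eps$ and all infixes of its words.

\section{Starred Disjunctions of Letters}

In this section, we prove our main result.

\begin{theorem}\label{thmMain}
The equivalence problem for $\RE(a,(+a)^*)$ is \PSpace-complete. It is \PSpace-hard over a four-letter alphabet, even if one expression is obtained from the other by inserting a single factor $b^*$.
\end{theorem}

The proof follows from Lemmas~\ref{lemCover}--\ref{lemShift}. We start from a union of binary patterns, make the patterns insensitive to repetitions of letters, and then remove the union in two steps.

A \emph{pattern} is a word over $\{0,1,\diamond,\circledast\}$, read as a regular expression in which $\diamond$ stands for $(0+1)$ and $\circledast$ for $(0+1)^*$. An instance of the \emph{cover problem} consists of patterns $g_1,\dots,g_m$, each containing $0$ or $1$, a binary word $w$ that matches all of them, and a number $N\ge1$ in unary. An \emph{escape} is a binary word of length at least $N$ that matches none of the patterns. The question is whether there is no escape.

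The next lemma is a variant of the classical description of invalid computations~\cite[Section~10.6]{AHU74}. It uses the binary code of Kr\"otzsch, Masopust and Thomazo~\cite{KMT17}. We include the proof because we need the common word $w$.

\begin{lemma}\label{lemCover}
The cover problem is \PSpace-hard.
\end{lemma}

\begin{proof}
Fix a deterministic Turing machine that decides a \PSpace-complete language in polynomial space. We assume that it repeats a halting configuration forever, and that its accepting state is not initial and is entered only on a blank cell. Given an input, write all configurations as words of the same polynomial length $n\ge2$ over an alphabet $\Delta$. Each consists of a separator followed by the tape cells, with the state attached to the scanned cell. Let $X=X_1X_2\cdots$, with $X_j\in\Delta$, be the concatenation of the configurations of the run. There is a function $f\colon\Delta^3\to\Delta$ with
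\[
X_{j+n}=f(X_{j-1},X_j,X_{j+1})\qquad\text{for all }j\ge2 .
\]
There is also a symbol $\delta_{\rm acc}$, not among $X_1,\dots,X_{n+1}$, that occurs in $X$ if and only if the input is accepted.

Give the symbols $\delta\in\Delta$ distinct binary names $d_1\cdots d_K$, and let $h(\delta)=001\,d_11\,d_21\cdots d_K1$. This word has length $L=2K+3$. In $h(X)$, the infix $00$ occurs exactly at the beginnings of code words. Put $u=h(X_1\cdots X_{n+1})$, $v=h(\delta_{\rm acc})$ and $N=|u|$. Denoting the complement of a bit by a bar, we take the following patterns:
\begin{enumerate}
\item[(A)] $\diamond^{t-1}\,\overline{u_t}\,\circledast$, for $1\le t\le N$;
\item[(B)] $\circledast\,\overline{v_t}\,\diamond^{L-t}$, for $1\le t\le L$;
\item[(C)] $\circledast\,h(\alpha\beta\gamma)\,{\diamond}^{(n-2)L+t-1}\,\overline{e}\,\circledast$, for $\alpha,\beta,\gamma\in\Delta$ and $1\le t\le L$, where $e$ is the $t$-th bit of $h(f(\alpha,\beta,\gamma))$.
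\end{enumerate}
Let $w_0$ be a concatenation of one matching word for each pattern in (C). Then $w=\overline{u}\,w_0\,\overline{v}$ matches all patterns.

An escape begins with $u$ by (A). By (C) and induction on its positions, it is a prefix of $h(X)$. By (B), it ends with $v$. Since $v$ begins with $00$, the symbol $\delta_{\rm acc}$ occurs in $X$. Conversely, if $X_j=\delta_{\rm acc}$, then $h(X_1\cdots X_j)$ is an escape, because every occurrence of $h(\alpha\beta\gamma)$ in it is aligned with the code words. Hence there is no escape if and only if the input is rejected.
\end{proof}

For the rest of this section, fix an instance of the cover problem, and let
\[
\Sigma=\{a,b,c,\#\},\qquad \Gamma=\{a,b,c\},\qquad B=\{a,b\}.
\]
For a letter $\sigma$, we use $\sigma^+$ as an abbreviation of $\sigma\sigma^*$. We encode binary words by the morphism with $\enc(0)=ca$ and $\enc(1)=cb$, and we translate patterns symbol by symbol:
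\[
\langle0\rangle=c^+aB^*,\qquad
\langle1\rangle=c^+bB^*,\qquad
\langle\diamond\rangle=c^+B^*,\qquad
\langle\circledast\rangle=\Gamma^* .
\]
Let $G_i=B^*\langle g_i\rangle c^*$ for $1\le i\le m$. Every word of such a $G_i$ contains $c$. In addition, let $G_0$ be the ideal $(B^*c^*)^N$. We write $\enc(w)=\sigma_1\cdots\sigma_\ell$ with $\sigma_j\in\Gamma$.

\begin{lemma}\label{lemEnc}
\begin{enumerate}
\item[(i)] $\sigma_1^+\cdots\sigma_\ell^+\subseteq G_i$ for $1\le i\le m$.
\item[(ii)] If there is no escape, then $\Gamma^*=G_0\cup G_1\cup\dots\cup G_m$.
\item[(iii)] If $x$ is an escape, then $\enc(x)\notin G_0\cup G_1\cup\dots\cup G_m$.
\end{enumerate}
\end{lemma}

\begin{proof}
Every $y\in\Gamma^*$ has a unique decomposition $y=y_0\,c^{k_1}y_1\cdots c^{k_n}y_n\,c^{k}$ with $y_0\in B^*$, $y_1,\dots,y_n\in B^+$, $k_1,\dots,k_n\ge1$ and $k\ge0$. Let $\dec(y)$ be the binary word of length $n$ whose $j$-th bit is $0$ if $y_j$ begins with $a$, and $1$ otherwise. If $n<N$, then $y\in G_0$. If $\dec(y)$ matches $g_i$, then $y\in G_i$: the piece $c^{k_j}y_j$ is consumed by the translation of the symbol that matches the $j$-th bit. This gives (ii). It also gives (i), since all words of $\sigma_1^+\cdots\sigma_\ell^+$ decode to $w$.

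For (iii), a word of $G_0$ has at most $N-1$ positions at which $c$ is followed by a letter of $B$, whereas $\enc(x)$ has at least $N$. Suppose that $\enc(x)\in G_i$ with $i\ge1$. The final $c^*$ matches $\eps$, so every $c$ is consumed by the translation of a symbol of $g_i$. As $cc$ does not occur, each symbol $0$, $1$ or $\diamond$ consumes exactly one $c$. For $0$ the next letter is $a$, and for $1$ it is $b$. Assigning the $j$-th bit of $x$ to the symbol that consumes the $j$-th $c$ shows that $x$ matches $g_i$, a contradiction.
\end{proof}

To remove the union of $G_1,\dots,G_m$, we surround the tested word by fillers that pass every test, and let the sequence of tests slide over it. This device is used for inclusion problems by Miklau and Suciu~\cite{MiklauS04} and by Martens et al.~\cite{MNS09}. In our setting, the fillers have to be generated by an ideal, so they may be incomplete, and we need further tests that detect this. Let $I=\sigma_1^*\cdots\sigma_\ell^*$, and define
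\begin{align*}
R&=(\#^*I)^{m-1}\;\#^*\,\Gamma^*\,\#^*\;(I\,\#^*)^{m-1},\\
S&=\#^+\,G_1\,\#^+\,G_2\,\#^+\cdots\#^+\,G_m\,\#^+ .
\end{align*}
The ideal $R$ has exactly $2m$ factors $\#^*$, and its last factor is one of them. Let $T_1,\dots,T_k$ be all ideals obtained from $R$ either by deleting one factor other than $\Gamma^*$, or by replacing $\Gamma^*$ with $G_0$. For an escape $x$, let
\[
U_x=(\#\,\enc(w))^{m-1}\;\#\,\enc(x)\,\#\;(\enc(w)\,\#)^{m-1} .
\]

\begin{lemma}\label{lemSlide}
If there is no escape, then $R\subseteq T_1\cup\dots\cup T_k\cup\Sigma^*S\Sigma^*$. If $x$ is an escape, then $U_x$ belongs to $R$ but not to this union.
\end{lemma}

\begin{proof}
Assume that there is no escape, and let $y\in R$ belong to no $T_j$. Fix a match of $y$ with $R$. Every factor other than $\Gamma^*$ matches a nonempty word, and $\Gamma^*$ matches a word $y_0\notin G_0$. By Lemma~\ref{lemEnc}, $y_0\in G_i$ for some $i\ge1$, and every copy of $I$ matches a word of $G_1\cap\dots\cap G_m$. Take $y_0$, the $i-1$ fillers before it and the $m-i$ fillers after it, together with the adjacent runs of $\#$. They form an infix of $y$ that belongs to $S$.

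Now let $x$ be an escape. Clearly $U_x\in R$. The word $U_x$ has $2m$ occurrences of $\#$, which delimit $2m-1$ nonempty segments. In a match with some $T_j$, each $\#$ needs its own factor $\#^*$. So none of these factors was deleted, and the segments are matched in order by the expressions between them. No two adjacent letters of $\enc(w)$ are equal, so each copy of $I$ needs all its $\ell$ factors. The only remaining case requires $\enc(x)\in G_0$, which is false. Finally, an infix in $S$ would match $G_1,\dots,G_m$ to $m$ consecutive segments. One of these is the middle segment $\enc(x)$, contrary to Lemma~\ref{lemEnc}(iii).
\end{proof}

We now turn this inclusion into an equivalence of two chains. Let
\[
P=a^+b^+,\qquad
F=(P\,T_1\,b^*)(P\,T_2\,b^*)\cdots(P\,T_k\,b^*)\,P^k,\qquad
Q=(b^*a^*)^{2k-1},
\]
and define
\[
r=\Sigma^*\,F\,R\,Q\,S\,\Sigma^*
\qquad\text{and}\qquad
r'=\Sigma^*\,F\,R\,Q\,b^*\,S\,\Sigma^* .
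\]
The expression $F$ contains $2k$ copies of $P$. The ideal $Q$ consists of the words over $B$ with at most $2k-2$ occurrences of the infix $ab$. A word of $Qb^*=b^*(a^*b^*)^{2k-1}$ can have more occurrences only if all factors after the first match nonempty words. Therefore
\begin{equation}\label{eqPad}
Q\,b^*\subseteq Q\cup b^*P^{2k-1} .
\end{equation}

\begin{lemma}\label{lemShift}
We have $r\subseteq r'$, and equality holds if and only if there is no escape.
\end{lemma}

\begin{proof}
The inclusion is obvious. Assume that there is no escape, and let $z\in r'$. Write $z=z_1\,f\,y\,q\,s\,z_2$ with $f\in F$, $y\in R$, $q\in Qb^*$ and $s\in S$. If $q\in Q$, then $z\in r$. Otherwise, \eqref{eqPad} gives $q=q_0q_1\cdots q_{2k-1}$ with $q_0\in b^*$ and $q_1,\dots,q_{2k-1}\in P$. By Lemma~\ref{lemSlide}, there are two cases.

If $y=y_1s'y_2$ with $s'\in S$, then $y_1\in R$. We match $F$, $R$, $Q$ and $S$ to $f$, $y_1$, $\eps$ and $s'$, respectively, and obtain $z\in r$.

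If $y\in T_i$, we move $F$ to the right. Since $F$ ends with $P^k$, the word $f$ has a suffix $p_1\cdots p_i$ with all $p_j\in P$. Then
\[
p_1\cdots p_i\;y\,q_0\;q_1\cdots q_{2k-i}\in F .
\]
Indeed, the $2k$ copies of $P$ match $p_1,\dots,p_i,q_1,\dots,q_{2k-i}$, the part $T_ib^*$ matches $yq_0$, and all other parts $T_jb^*$ match $\eps$. The rest of $q$ has $i-1\le2k-2$ occurrences of $ab$, so it belongs to $Q$. Matching $R$ to $\eps$ and $S$ to $s$ gives $z\in r$.

For the converse, let $x$ be an escape, and put
\[
z=(ab)^{2k}\;U_x\;(ab)^{2k-1}\;s,\qquad\text{where } s=\#\,(\enc(w)\,\#)^m\in S .
\]
Then $z\in r'$. No two adjacent letters of $z$ are equal, and $ab$ occurs in neither $U_x$ nor $s$. Hence the only infixes of $z$ in $P$ are the displayed occurrences of $ab$.

Suppose that $z=z_1\,f\,y\,q\,s'\,z_2$ with $f\in F$, $y\in R$, $q\in Q$ and $s'\in S$. The word $s'$ begins and ends with $\#$. It does not contain $\#(ab)^{2k-1}\#$, since every word of $G_1,\dots,G_m$ contains $c$. Thus $s'$ lies within $U_x$ or within $s$, and Lemma~\ref{lemSlide} excludes the former. Consequently, $(ab)^{2k}U_x(ab)^{2k-1}$ is a prefix of $z_1fyq$. Fix a match of $f$ with $F$, and consider the last copy of $P$, at which $f$ ends.

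If this copy is matched to the left of $U_x$, then $U_x(ab)^{2k-1}$ is an infix of $yq$ and therefore belongs to the ideal $RQ$. The $2m$ occurrences of $\#$ use all $2m$ factors $\#^*$ of $R$, so the last letter of $U_x$ is matched by the last factor of $R$. This implies $(ab)^{2k-1}\in Q$, which is false.

Otherwise, the last copy of $P$ is matched to the right of $U_x$. There are only $2k-1$ occurrences of $ab$ on that side, so the first copy is matched to the left of $U_x$. Hence $U_x$ lies between the matches of two consecutive copies of $P$, and it is an infix of a word of some ideal $T_ib^*$. Since $U_x$ ends with $\#$, we get $U_x\in T_i$, contrary to Lemma~\ref{lemSlide}. Thus $z\notin r$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmMain}]
Equivalence is in \PSpace{} for all regular expressions~\cite{MS72}. The expressions $r$ and $r'$ belong to $\RE(a,(+a)^*)$, use four letters, and can be constructed in polynomial time. Hardness follows from Lemmas~\ref{lemCover} and~\ref{lemShift}.
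\end{proof}

Since $r\subseteq r'$ always holds, the reduction also applies to inclusion.

\begin{corollary}
For every fixed alphabet with at least four letters, inclusion and equivalence are \PSpace-complete for every fragment of CHAREs that contains $\RE(a,(+a)^*)$.
\end{corollary}

\section{Expressions without Iterated Disjunctions}

When the tests of the previous section move, the letters they matched before are absorbed by $\Sigma^*$. We now show that equivalence is intractable even if no iteration is available at all.

\begin{theorem}\label{thmFinite}
The equivalence problem for CHAREs without iterated disjunctions is \coNP-complete. It is \coNP-hard already for $\RE((+w),(+w)?)$ over two letters, that is, for products of explicitly listed finite languages.
\end{theorem}

\begin{proof}
The upper bound holds for inclusion~\cite{MNS09}, and we recall the reason. By the subset construction, a shortest counterexample has at most exponential length. It has the form $w_1^{n_1}\cdots w_k^{n_k}$, with one word $w_i$ taken from each factor. We guess the $w_i$ and the $n_i$ in binary, and test membership by repeated squaring of Boolean transition matrices.

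For hardness, let $\varphi$ be a formula in CNF with variables $x_1,\dots,x_n$ and clauses $C_1,\dots,C_m$, viewed as sets of literals, where $m\ge2$. Put $g=m+2$ and $K=m+3$, and let $C_j=\emptyset$ for $m<j\le K$. The alphabet consists of the literals and three further letters $\lm$, $\rmk$ and $d$. For $1\le j\le K$, the \emph{tiles of phase $j$} are the words
\[
[\lm]_j=\lm\,d^{\,j},\qquad
[y]_j=d^{K-j}\,y\,d^{\,j}\ \text{ for each literal }y,\qquad
[\rmk]_j=d^{K-j}\,\rmk .
\]
In a product of tiles that starts with the only $\lm$ and ends with the only $\rmk$, consecutive tiles of phases $i$ and $j$ produce a run of $K+i-j$ letters $d$. This is an instance of the familiar technique of carrying information in the offset between consecutive words, cf.~\cite{MS21}.

Let $V_{j,i}=\{[y]_j\mid y\in\{x_i,\neg x_i\}\setminus C_j\}$ and $V_j=V_{j,1}?\cdots V_{j,n}?$, omitting factors with $V_{j,i}=\emptyset$. Let $A$ be the concatenation of the expressions $[\lm]_j?\,V_j$ for all $j\ne g$. Put
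\[
Z=\{\,t\,[\lm]_g\mid t\text{ is a tile occurring in }A\,\},\qquad
E=\{[\rmk]_1,\dots,[\rmk]_m,[\rmk]_g\},
\]
and define
\[
r=A\;Z?\;V_g\;E\qquad\text{and}\qquad r'=A\;(Z+[\lm]_g)?\;V_g\;E .
\]
Then $r\subseteq r'$. We show that $r=r'$ if and only if $\varphi$ is unsatisfiable.

Let $\varphi$ be unsatisfiable. A word of $r'$ that uses the additional term has the form
\[
v=\alpha\,[\lm]_g\,[y_1]_g\cdots[y_l]_g\,[\rmk]_p,
\]
where $\alpha\in A$, $p\in\{1,\dots,m,g\}$, and $y_1,\dots,y_l$ are literals of distinct variables in increasing order. If $\alpha\ne\eps$, write $\alpha=\alpha't$, where $t$ is the last tile used. All factors of $A$ are optional, so $\alpha'\in A$. Since $t[\lm]_g\in Z$, we get $v\in r$.

Now let $\alpha=\eps$. Adding the same number to all phases does not change $v$. If $p\le m$, we add $e\in\{-1,1\}$ chosen such that $1\le p+e\le m$. As $C_{g+e}=\emptyset$, this gives $v\in[\lm]_{g+e}V_{g+e}E\subseteq r$. If $p=g$, we choose a clause $C_j$, $j\le m$, that contains none of $y_1,\dots,y_l$. It exists because $\varphi$ is unsatisfiable. Changing all phases to $j$ gives $v\in[\lm]_jV_jE\subseteq r$.

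Conversely, let $y_1,\dots,y_n$ be the true literals of a satisfying assignment, and let
\[
v=\lm\,d^K\,y_1\,d^K\cdots d^K\,y_n\,d^K\,\rmk .
\]
Using phase $g$ throughout, we see that $v\in r'$. Suppose that $v\in r$. The letter $\lm$ occurs only at the beginning of $v$, so $Z?$ matches $\eps$, and the first tile is $[\lm]_j$ with $j\ne g$. All runs of $d$ have length $K$, so all tiles have phase $j$. The last tile belongs to $E$, which gives $j\le m$. The tiles $[y_i]_j$ can only come from $V_j$, and therefore $C_j$ contains no $y_i$, a contradiction.

Finally, replacing the letters by distinct binary words of equal length preserves both the types of the factors and the answer.
\end{proof}

\section{Positive Iteration of Letters}

In this section, we show that the hardness of Theorem~\ref{thmMain} disappears when star is replaced by plus.

\begin{theorem}\label{thmLetters}
Let $r$ and $r'$ both belong to $\RE((+a),(+a)^+)$, or both to $\RE((+a),(+a^+))$, and let $r$ have $n$ factors. Then $r=r'$ if and only if $r$ and $r'$ contain the same words of length at most $n+1$. This can be decided in polynomial time. In particular, equivalence is in \PTime{} for $\RE(a,(+a)^+)$, $\RE(a^+,(+a))$ and $\RE(a,(+a^+))$.
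\end{theorem}

For a nonempty set $A$ of letters, let $A^\oplus=\bigcup_{\sigma\in A}\sigma^+$. Consider $r=e_1\cdots e_n$, where each $e_i$ is one of $A_i$, $A_i^+$ and $A_i^\oplus$. The shortest words of $r$ are those of $A_1\cdots A_n$. We describe the letters that can be passed from the $i$-th factor to the left or to the right by
\[
\lambda_i=\{\sigma\mid A_1\cdots A_{i-1}\,\sigma\subseteq e_1\cdots e_{i-1}\},\qquad
\rho_i=\{\sigma\mid \sigma\,A_{i+1}\cdots A_n\subseteq e_{i+1}\cdots e_n\}.
\]
In particular, $\lambda_1=\rho_n=\emptyset$.

\begin{lemma}\label{lemAbsorb}
The following statements hold, as do the mirror images of (i) and (ii) for the sets $\lambda_i$.
\begin{enumerate}
\item[(i)] For $i\ge 2$, we have $\sigma\in\rho_{i-1}$ if and only if $\sigma\in A_i$ and every $\tau\in A_i$ satisfies $\sigma\tau\in e_i$ or $\tau\in\rho_i$.
\item[(ii)] $\rho_i^*\,e_{i+1}\cdots e_n=e_{i+1}\cdots e_n$.
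\item[(iii)] For $\sigma,\tau\in A_i$, we have $A_1\cdots A_{i-1}\,\sigma\tau\,A_{i+1}\cdots A_n\subseteq r$ if and only if $\sigma\tau\in e_i$ or $\sigma\in\lambda_i$ or $\tau\in\rho_i$.
\end{enumerate}
\end{lemma}

\begin{proof}
Every factor consumes at least one letter. Hence, for $\tau\in A_i$ and $v\in A_{i+1}\cdots A_n$, the word $\sigma\tau v$ belongs to $e_i\cdots e_n$ exactly if either $\sigma\tau\in e_i$, or $\sigma\in A_i$ and $\tau v\in e_{i+1}\cdots e_n$. Quantifying over $\tau$ and $v$ gives (i).

We prove (ii) by downward induction, the case $i=n$ being trivial. Let $\sigma\in\rho_{i-1}$, $u\in e_i$ and $v\in e_{i+1}\cdots e_n$. We have to show that $\sigma uv\in e_i\cdots e_n$. By (i), $\sigma\in A_i$. If $e_i=A_i^+$, then $\sigma u\in e_i$. Otherwise, $u$ is a power of a letter $\tau$. If $\sigma\tau\in e_i$, then $e_i=A_i^\oplus$ and $\sigma=\tau$, so again $\sigma u\in e_i$. If not, then $\tau\in\rho_i$ by (i). In this case $e_i$ matches $\sigma$, and $uv\in e_{i+1}\cdots e_n$ by induction.

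For (iii), let $u\in A_1\cdots A_{i-1}$ and $v\in A_{i+1}\cdots A_n$. In any match of $u\sigma\tau v$ with $r$, the factor $e_i$ consumes a nonempty part of the displayed $\sigma\tau$ and nothing else. So this word belongs to $r$ exactly if $\sigma\tau\in e_i$ or $u\sigma\in e_1\cdots e_{i-1}$ or $\tau v\in e_{i+1}\cdots e_n$. The statement follows because $u$ and $v$ can be chosen independently.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmLetters}]
Two such expressions have the same shortest words if and only if they have the same number of factors and the same sets $A_1,\dots,A_n$. We may therefore assume that this is the case for $r=e_1\cdots e_n$ and $r'=e_1'\cdots e_n'$. The words of length $n+1$ in $r'$ are those of the sets $A_1\cdots A_{i-1}\,\sigma\tau\,A_{i+1}\cdots A_n$ with $\sigma\tau\in e_i'$. We compute all $\lambda_i$ and $\rho_i$ by Lemma~\ref{lemAbsorb}(i), and test by (iii) whether these sets are included in $r$. Doing the same with $r$ and $r'$ exchanged decides the stated condition in polynomial time.

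It remains to show that the condition implies $r=r'$. In each of the two fragments, $e_i$ and $e_i'$ are comparable under inclusion. Suppose that $e_i\subsetneq e_i'$, so that $e_i=A_i$. If $e_i'=A_i^\oplus$, then (iii) gives $A_i\subseteq\lambda_i\cup\rho_i$. If $e_i'=A_i^+$, then all $\sigma,\tau\in A_i$ satisfy $\sigma\in\lambda_i$ or $\tau\in\rho_i$, and hence $A_i\subseteq\lambda_i$ or $A_i\subseteq\rho_i$. In both cases,
\[
e_i'\subseteq\lambda_i^*\,A_i\,\rho_i^* .
\]
By (ii) and its mirror image, replacing $e_i$ with $e_i'$ does not change the language of $r$. The new expression thus satisfies the same condition, and we can repeat the step until $e_i'\subseteq e_i$ for all $i$. This shows that $r'\subseteq r$. The other inclusion is symmetric.
\end{proof}

\section{Positive Iteration of Words}

The last fragment in Table~\ref{tab} that we have to consider is $\RE(a,w^+)$. As Martens et al.~\cite{MNS09} did for $\RE(a,a?)$ and $\RE(a,a^*)$, we proceed by a normal form. Here its uniqueness rests on periodicity arguments.

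\begin{theorem}\label{thmWords}
The equivalence problem for $\RE(a,w^+)$ is in \PTime.
\end{theorem}

A word has \emph{period} $p$ if any two of its letters at distance $p$ are equal. A nonempty word is \emph{primitive} if it is not a power of a shorter word. We write $z^\omega$ for $zzz\cdots$ and ${}^\omega z$ for $\cdots zzz$. The theorem of Fine and Wilf~\cite{FW65} says that a word of length at least $p+q$ with periods $p$ and $q$ has period $\gcd(p,q)$. We use two standard facts about primitive words $x$ and $y$, see~\cite[Chapter~1]{Lothaire}; the first is immediate from that theorem.
\begin{enumerate}
\item[(W1)] If $x^\omega$ and $y^\omega$ have a common infix of length $|x|+|y|$, then $|x|=|y|$.
\item[(W2)] Every occurrence of $x$ in $x^\omega$ is preceded by a power of $x$.
\end{enumerate}

\begin{lemma}\label{lemJunction}
Let $x$ and $y$ be primitive, and let $xu\ne uy$.
\begin{enumerate}
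\item[(i)] The word $xuy$ does not have both period $|x|$ and period $|y|$.
\item[(ii)] Every common prefix of $x^\omega$ and $uy^\omega$ is shorter than $|x|+|u|+|y|$. In particular, $x^\omega\ne uy^\omega$ and, symmetrically, ${}^\omega x\,u\ne{}^\omega y$.
\end{enumerate}
\end{lemma}

\begin{proof}
If (i) fails, then $xuy$ is an infix of $x^\omega$ and of $y^\omega$, so $|x|=|y|$ by (W1). Having this period means that the prefix $xu$ equals the suffix $uy$. If (ii) fails, then again $|x|=|y|$ by (W1). Now $xu$ and $uy$ are prefixes of $x^\omega$ of the same length, so they are equal.
\end{proof}

For a set $D$ of positive integers, let $z^D=\{z^n\mid n\in D\}$.

\begin{definition}
A \emph{normal form} is a product $z_1^{D_1}u_1z_2^{D_2}\cdots u_{k-1}z_k^{D_k}$, with primitive words $z_i$ and infinite sets $D_i$, such that
\begin{enumerate}
\item[(N0)] the first block is $\lm^+$ and the last block is $\rmk^+$, where the letters $\lm$ and $\rmk$ occur nowhere else;
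\item[(N1)] $1\in D_i$ for all $i$;
\item[(N2)] $z_iu_i\ne u_iz_{i+1}$ for $i<k$;
\item[(N3)] for $i<k$, either $u_i=\eps$, or $u_i$ and $z_{i+1}$ end with different letters.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lemNormal}
Given $r\in\RE(a,w^+)$ and fresh letters $\lm,\rmk$, a normal form of $\lm^+r\,\rmk^+$ can be computed in polynomial time. Each $D_i$ is represented as $1+\langle P_i\rangle$, where $\langle P_i\rangle$ is the additive monoid generated by a set $P_i$ of numbers bounded by the length of $\lm^+r\,\rmk^+$.
\end{lemma}

\begin{proof}
Write each $w^+$ as $z^{p+\langle p\rangle}$, where $w=z^p$ and $z$ is primitive. As long as $z_iu_i=u_iz_{i+1}$ for some $i$, replace $z_i^{D_i}u_iz_{i+1}^{D_{i+1}}$ by $z_i^{D_i+D_{i+1}}u_i$. This establishes (N2) and keeps all sets in the form $c+\langle P\rangle$. Next, replace each $z^{c+\langle P\rangle}$ by $z^{1+\langle P\rangle}z^{c-1}$, which establishes (N1). Finally, process the blocks from left to right. As long as the current block violates (N3), move it to the left by the identity $\sigma(v\sigma)^D=(\sigma v)^D\sigma$. The number of moves of each block is at most the length of the shortest word of the language, and $\sigma v$ is primitive if $v\sigma$ is.

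By Lemma~\ref{lemJunction}(ii), condition (N2) is equivalent to $z_i^\omega\ne u_iz_{i+1}^\omega$. The last two operations either leave both sides of this inequality unchanged or prefix the same word to both. Hence they preserve (N2). No operation affects the first or the last block.
\end{proof}

\begin{lemma}\label{lemUnique}
Two normal forms of the same language have the same words $z_i$ and $u_i$, and the same sets $D_i$.
\end{lemma}

\begin{proof}
Let $r=z_1^{D_1}u_1\cdots z_k^{D_k}$ and $r'$ be the normal forms. We use primes for the components of $r'$. By (N1), the unique shortest word of the language is
\begin{equation}\label{eqShortest}
z_1u_1z_2\cdots z_k=z_1'u_1'z_2'\cdots z_{k'}' .
\end{equation}
Let $N$ be its length. A \emph{parse} of a word by $r$ is a choice of exponents $n_i\in D_i$ that produces it. \emph{Zone $i$} of the parse is the interval of positions occupied by $z_i^{n_i}$, and it is \emph{long} if $n_i\ge3N^2$.

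We call block $j$ of $r$ \emph{left-open} if $j>1$ and $z_{j-1}u_{j-1}z_j$ has period $|z_j|$. It is \emph{right-open} if $j<k$ and $z_ju_jz_{j+1}$ has period $|z_j|$, and \emph{open} if it is left-open or right-open. By (N0), blocks $1$ and $k$ are not open.

\medskip\noindent\emph{Step 1: Long zones.}
Consider a word with a parse by $r$ and a parse by $r'$. Two zones, one from each parse, \emph{meet} if they share at least $2N$ positions. By (W1), their primitive words then have the same length, and this length is a period of the union of the two zones. The parse by $r'$ has at most $N$ zones, and fewer than $N$ positions lie outside them. Hence every long zone $i$ of the parse by $r$ meets some zone $f(i)$ of the parse by $r'$. Clearly, $f$ is nondecreasing.

Suppose that $f(i)=f(l)$ with $i<l$. Then $|z_i|=|z_l|$ is a period of the whole interval from the beginning of zone $i$ to the end of zone $l$. Lemma~\ref{lemJunction}(i) rules this out if $l=i+1$. It also rules it out if $l=i+2$ and block $i+1$ is open.

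Taking a parse by $r$ in which all zones are long, we find that $f$ is strictly increasing, so $k\le k'$. By symmetry, $k=k'$. For such a parse $f$ is therefore the identity, and $|z_i|=|z_i'|$ for all $i$.

\begin{claim}\label{claimOpen}
Let block $j$ of $r$ be open. Assume that $z_{j-1}=z_{j-1}'$, $u_{j-1}=u_{j-1}'$, $z_j=z_j'$, and $u_j'(z_{j+1}')^\omega=z_j^d\,u_j\,z_{j+1}^\omega$ for some $d\ge0$. Then $D_j\subseteq d+D_j'$.
\end{claim}

\begin{proof}
Write $x,t,z,u,y$ for $z_{j-1},u_{j-1},z_j,u_j,z_{j+1}$, and let $p\in D_j$. Take a parse by $r$ with $n_j=p$ in which all other zones are long. Take a parse of the same word by $r'$, and let $q\in D_j'$ be its $j$-th exponent. By Step~1, $f$ is strictly increasing on $\{1,\dots,k\}\setminus\{j\}$. So $(f(j-1),f(j+1))$ is one of $(j-1,j+1)$, $(j-1,j)$ and $(j,j+1)$.

Continue zone $j-1$ of the parse by $r$ periodically to the left, and zone $j+1$ periodically to the right. This gives the two-sided infinite word $V={}^\omega x\,t\,z^p\,u\,y^\omega$. Zones that meet have the same periodic continuation, so we also obtain $V$ by continuing zones $f(j-1)$ and $f(j+1)$ of the parse by $r'$. In the three cases, $V$ is therefore a shift of
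\[
{}^\omega x\,t\,z^{q+d}\,u\,y^\omega,\qquad
{}^\omega x\,t\,z^\omega,\qquad\text{or}\qquad
{}^\omega z\,u\,y^\omega,
\]
respectively. Moreover, $|y|=|z|$ in the second case, and $|x|=|z|$ in the third. This list is symmetric under reversal, so we may assume that block $j$ is left-open.

Then $xtz$ has period $|z|$ and, by Lemma~\ref{lemJunction}(i), it does not have period $|x|$. In particular $|x|\ne|z|$, which excludes the third case. Consider the leftmost letter of $V$ that differs from the letter $|x|$ positions before it. In any description of $V$ that starts with ${}^\omega x\,t\,z$, this letter lies within the displayed $tz$, at an offset that depends only on $x$, $t$ and $z$. Hence any two such descriptions are aligned, and $z^puy^\omega$ equals $z^{q+d}uy^\omega$ or $z^\omega$. Unless we are in the first case and $p=q+d$, this yields $uy^\omega=z^\omega$, contrary to Lemma~\ref{lemJunction}(ii).
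\end{proof}

\noindent\emph{Step 2: The words $z_i$ and $u_i$ agree.}
We have $z_1=z_1'=\lm$. Assume that $z_1,u_1,\dots,u_{j-1},z_j$ agree with their primed counterparts, where $j<k$. Write $z,u,y,u',y'$ for $z_j,u_j,z_{j+1},u_j',z_{j+1}'$.

Take a parse by $r$ in which all zones are long, and a parse of the same word by $r'$. The two zones $j$ meet, so by (W2) their right ends are separated by a power of $z$. The two zones $j+1$ also meet, so they have the same continuation to the right. After exchanging $r$ and $r'$ if necessary, we obtain
\[
u'(y')^\omega=z^d\,u\,y^\omega\qquad\text{for some }d\ge0 .
\]

Suppose that $d>0$. Then $1\notin d+D_j'$, so block $j$ of $r$ is not open, by Claim~\ref{claimOpen} and (N1). Thus $uy$ is not a prefix of $z^\omega$, and the longest common prefix of $z^\omega$ and $uy^\omega$ has length $\ell<|uy|$. The longest common prefix of $z^\omega$ and $u'(y')^\omega$ has length $\ell+d|z|$. By Lemma~\ref{lemJunction}(ii), this is less than $|z|+|u'y'|$, so $\ell<|u'y'|$. Therefore both $uy$ and $u'y'$ have a letter at position $\ell+1$. That of $u'y'$ agrees with $z^\omega$, and that of $uy$ does not. This contradicts~\eqref{eqShortest}.

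Hence $uy^\omega=u'(y')^\omega$, and we know that $|y|=|y'|$. If $|u|>|u'|$, then the last letter of $u$ lies in the periodic part $(y')^\omega$. It then equals the letter $|y|$ positions later, which is the last letter of $y$. This contradicts (N3). The case $|u|<|u'|$ is symmetric, so $u=u'$ and $y=y'$.

\medskip\noindent\emph{Step 3: The sets $D_j$ agree.}
By symmetry and (N0), it suffices to show that $D_j\subseteq D_j'$ for $1<j<k$. If block $j$ is open, this is Claim~\ref{claimOpen} with $d=0$. Assume that it is not open.

In every parse by $r$ or $r'$, zone $j$ is preceded by $z_{j-1}u_{j-1}$ and followed by $u_jz_{j+1}$, and the period $|z_j|$ breaks within each of these two words. Hence the maximal interval of period $|z_j|$ containing zone $j$ extends it by $\alpha$ positions to the left and $\beta$ positions to the right, where $\alpha$ and $\beta$ do not depend on the parse.

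Let $p\in D_j$. Take the parse by $r$ with $n_j=p$ and all other exponents equal to $1$, and take a parse of the same word by $r'$. In the first parse, the parts before and after zone $j$ are as short as possible. So zone $j$ of the second parse is contained in zone $j$ of the first. Both have length at least $|z_j|$, and thus they lie in the same maximal interval of period $|z_j|$. By the previous paragraph they coincide, and $p\in D_j'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmWords}]
We have $r=r'$ if and only if $\lm^+r\,\rmk^+=\lm^+r'\,\rmk^+$. By Lemmas~\ref{lemNormal} and~\ref{lemUnique}, it suffices to compute and compare the two normal forms. Two sets $1+\langle P\rangle$ and $1+\langle P'\rangle$ are equal exactly if $P\subseteq\langle P'\rangle$ and $P'\subseteq\langle P\rangle$. All generators are at most linear in the length of the input, so this can be checked by dynamic programming in polynomial time.
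\end{proof}

\section{Conclusion}

Table~\ref{tab} collects our results. Equivalence of chain regular expressions is as hard as equivalence of arbitrary regular expressions, even with only letters and starred disjunctions over four letters. The same holds for deciding whether a single starred letter is redundant. Hence, unless $\PTime=\PSpace$, these expressions have no canonical form computable in polynomial time. Both lower bounds rely on factors that match the empty word, since they allow tests to be skipped. The four fragments with Kleene plus in the table have no such factors, and for them equivalence is tractable although inclusion is not.

We have not determined the complexity of $\RE(a,(+a)^*)$ over two or three letters, and we have not classified every combination of factor types. Among the fragments outside Table~\ref{tab}, natural cases to consider next are $\RE(a,a?,a^*)$, $\RE(a,w?)$ and $\RE(a,w^*)$.

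\end{document}
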